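\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Sk}{\mathcal S}
\newcommand{\edge}{\mathbf e}
\newcommand{\arm}{\mathbf a}

\title{A short proof of the heat kernel gradient estimate on the Vicsek set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We derive the pointwise gradient estimate of Baudoin and Chen for the heat
kernel of the Vicsek set from the sub-Gaussian bounds, using one explicit test
function and the spectral theorem. Their $L^p$ gradient estimate and their bound
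on the Hodge heat kernel are recovered as well.
\end{abstract}

\tableofcontents

\section{Introduction}

Bounds on the gradient of a heat kernel are a standard route to Riesz transform
estimates and to functional inequalities \cite{ACDH,BGL}. They are usually harder
to obtain than bounds on the kernel itself. On Riemannian manifolds, Li and Yau
\cite{LY} proved them under non-negative Ricci curvature. Two-sided Gaussian
bounds alone do not suffice, and the missing ingredient is a gradient bound for
harmonic functions \cite{CJKS}. Devyver, Russ and Yang \cite{DRY} carried this
point of view over to fractal-like cable systems.

This paper concerns the unbounded Vicsek set $X$, a metric tree of Hausdorff
dimension $d_h=\log 5/\log 3$ and walk dimension $d_w=d_h+1$. Functions on $X$
are differentiated along the segments that $X$ contains. This gives a weak
gradient $\partial$, defined almost everywhere for the length measure $\nu$ on
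the skeleton $\Sk$ of $X$. Starting from the classical sub-Gaussian bounds for
the heat kernel $p_t(x,y)$, Baudoin and Chen proved the following result
\cite[Theorem 1.1]{BC}. Our purpose is to give a simpler proof of it, see
Section \ref{sec:pointwise}.

\begin{theorem}\label{thm:main}
There are constants $c,C>0$ such that, for all $x\in X$, for $\nu$ a.e.\
$y\in\Sk$ and for all $t>0$,
\begin{equation}\label{eq:main}
|\partial_y p_t(x,y)|\le \frac{C}{t^{1/d_w}}\,p_{ct}(x,y).
\end{equation}
\end{theorem}

The proof in \cite{BC} rests on a Lipschitz estimate for the resolvent kernel,
extracted from the probabilistic proof of \cite[Theorem 3.40]{Barlow}. It also
uses off-diagonal resolvent bounds and Davies' off-diagonal bound \cite{Davies}
on the time derivative of $p_t$. Gao and Yang \cite{GY} found an analytic proof,
valid on a large class of strongly recurrent spaces. They deduce the regularity
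of harmonic functions from resistance estimates, and transfer it to the heat
kernel through estimates for the Poisson equation, as in \cite{CJKS,DRY}. On
p.c.f.\ self-similar sets the first of these steps can be done directly
\cite{GS}. Gradient estimates on local trees are proved in \cite{BCY,BCC}.

We use no resolvent, no off-diagonal bound on a time derivative, and no theory of
harmonic functions or of the Poisson equation. The proof has two steps. First,
testing $\Delta u$ against a piecewise linear function shows that on any cell $Q$
of radius $r$,
\begin{equation}\label{eq:intro}
|\partial u|\le \frac{\osc_Q u}{r}+\int_Q|\Delta u|\,d\mu ,
\end{equation}
where $\mu$ is the Hausdorff measure. Second, we apply this to $u=p_t(x,\cdot)$
on a cell around $y$ whose radius is $t^{1/d_w}$ multiplied by a sub-Gaussian
factor. The last term of \eqref{eq:intro} then decays because the cell is small,
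and all we need to know about $\Delta u$ is the $L^2$ bound given by the spectral
theorem.

Both steps have antecedents. On the real line, \eqref{eq:intro} followed by a
choice of $r$ is the usual proof of Landau's inequality \cite{Landau}, and local
estimates of the same shape are central in \cite{CJKS,DRY,GY}. Our test function
is built from the Green function of a tree, which is the length of the common
part of two geodesics \cite{Kig95,AEW}. Thus \eqref{eq:intro} is an explicit
local form of Kigami's result \cite{Kig03} that functions in the domain of the
Laplacian are Lipschitz for the resistance metric; see \cite{Oishi} for uniform
Lipschitz bounds on heat kernels in that setting. On manifolds, uniform gradient
bounds are known to self-improve to Gaussian ones by a different method
\cite{CS}. What we add is the combination of the explicit test function with the
small cell. It exploits the geometry of $X$, and we do not claim the generality
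of \cite{GY}.

The same two steps give the integrated estimate \cite[Theorem 1.2]{BC}, see
Section \ref{sec:Lp}.

\begin{theorem}\label{thm:Lp}
For each $1\le p<\infty$ there is $C>0$ such that, for all $x\in X$ and $t>0$,
\[
\int_{\Sk}|\partial_y p_t(x,y)|^p\,d\nu(y)\le \frac{C}{t^{p-1/d_w}}.
\]
\end{theorem}

In Section \ref{sec:hodge} we obtain \cite[Theorem 1.4]{BC} from Theorem
\ref{thm:main} by an integration in time.

\begin{theorem}\label{thm:hodge}
The Hodge semigroup $\vec P_t=e^{-t\partial\partial^*}$ on $L^2(\Sk,\nu)$ has an
integral kernel $\vec p_t$ such that, for $\nu\otimes\nu$ a.e.\ $(x,y)$ and all
$t>0$,
\[
|\vec p_t(x,y)|\le \frac{C}{t^{1/d_w}}
\exp\biggl(-c\Bigl(\frac{d(x,y)^{d_w}}{t}\Bigr)^{\frac1{d_w-1}}\biggr).
\]
\end{theorem}

Section \ref{sec:compact} treats the pointwise estimate on the compact Vicsek
set.

\paragraph{Notations:} The constants $c_1,\dots,c_4$ are those of \eqref{eq:HK}
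below, while $c$ and $C$ are positive constants whose values can change. We write
$\osc_Q u=\sup_Q u-\inf_Q u$, and $\|\cdot\|_2$ for the norm of $L^2(\mu)$.

\section{Preliminaries}

\subsection{The Vicsek set and its cells}

Put $q_1=0\in\mathbb R^2$, let $q_2,\dots,q_5$ be the points
$(\pm\sqrt2/2,\pm\sqrt2/2)$, and set $\psi_i(z)=(z+2q_i)/3$. The compact Vicsek
set $K$ is the attractor of $\psi_1,\dots,\psi_5$, and the unbounded one is
$X=\bigcup_{m\ge0}3^mK$.

A \emph{cell} of \emph{radius} $r=3^{m-n}$ is a set $Q=\Psi(K)$, where
$\Psi=3^m\psi_{i_1}\circ\dots\circ\psi_{i_n}$ and $m,n\ge0$. Its \emph{center} is
$\Psi(0)$ and its \emph{corners} are $\Psi(q_2),\dots,\Psi(q_5)$. Its
\emph{arms} are the four segments, of length $r$, that join the center to the
corners. For each $r\in3^{\mathbb Z}$ the cells of radius $r$ cover $X$ and meet
only at corners, and each is the union of five cells of radius $r/3$. A path in
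$X$ can leave a cell only through a corner.

An \emph{edge} is an arm of some cell. The edges of a given length $r$ form a
connected graph without cycles, and each is the union of three edges of length
$r/3$. The \emph{skeleton} $\Sk$ is the union of all edges. We denote by $V$ the
set of their endpoints, which is countable and dense in $X$.

\subsection{Distance and measures}

Let $d$ be the geodesic distance on $X$, and $B(x,r)$ the closed ball. Any two
points $x,y$ are joined by a unique arc $\gamma(x,y)$, whose length is $d(x,y)$.
The normalized Hausdorff measure $\mu$ satisfies $\mu(B(x,r))\le Cr^{d_h}$. For a
cell $Q$ with center $o$ and radius $r$,
\[
Q\subset B(o,r),\qquad \mu(Q)=r^{d_h}.
\]
The length measure $\nu$ is the $\sigma$-finite measure on $\Sk$ that restricts
to Lebesgue measure on each edge.

\subsection{Weak gradients}

Let $\edge$ be an edge with endpoints $a,b$, where $a$ is the one closer to $0$.
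The \emph{slope} of a function $f$ on $\edge$ is
\[
s_\edge(f)=\frac{f(b)-f(a)}{\nu(\edge)}.
\]

\begin{definition}[\cite{AEW,BC0}]
A weak gradient of $f\in C(X)$ is a function $\partial f$ on $\Sk$ which is
$\nu$-integrable on every edge $\edge$, with mean value $s_\edge(f)$. The space
$W^{1,2}(X)$ consists of the $f\in C(X)\cap L^2(X,\mu)$ that have a weak gradient
in $L^2(\Sk,\nu)$.
\end{definition}

For all large $n$, a point $y\in\Sk\setminus V$ lies in exactly one edge
$\edge_n(y)$ of length $3^{-n}$. If $f$ has a weak gradient, Lebesgue's
differentiation theorem gives
\begin{equation}\label{eq:version}
\partial f(y)=\lim_{n\to\infty}s_{\edge_n(y)}(f)\qquad\text{for $\nu$ a.e.\ }y.
\end{equation}
We always use the version of $\partial f$ that equals this limit where it exists,
and $0$ elsewhere.

\section{Gradient bounds for the heat kernel}

\subsection{Dirichlet form and sub-Gaussian bounds}

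The canonical Dirichlet form on $L^2(X,\mu)$ is
$\mathcal E(f,g)=\int_\Sk\partial f\,\partial g\,d\nu$, with domain
$W^{1,2}(X)$. Its generator $\Delta$ satisfies, by definition,
\begin{equation}\label{eq:ibp}
\int_\Sk\partial u\,\partial\phi\,d\nu=-\int_X\phi\,\Delta u\,d\mu,
\qquad u\in\dom\Delta,\ \phi\in W^{1,2}(X).
\end{equation}
Set
\[
\Phi_t(x,y)=\Bigl(\frac{d(x,y)}{t^{1/d_w}}\Bigr)^{\frac{d_w}{d_w-1}}.
\]
The one result on heat kernels that we quote is the following, see
\cite[Theorem 8.18]{Barlow} and \cite[Theorem 1]{FHK}. The semigroup
$P_t=e^{t\Delta}$ has a jointly continuous symmetric kernel $p_t(x,y)$, and for
all $t>0$ and $x,y\in X$,
\begin{equation}\label{eq:HK}
c_1t^{-d_h/d_w}e^{-c_2\Phi_t(x,y)}\le p_t(x,y)\le
c_3t^{-d_h/d_w}e^{-c_4\Phi_t(x,y)}.
\end{equation}
Since $1<\frac{d_w}{d_w-1}<2$, we have
$\Phi_t(x,y)\le2\Phi_t(x,z)+2\Phi_t(z,y)$. In particular,
\begin{equation}\label{eq:shift}
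\Phi_t(x,z)\ge\tfrac12\Phi_t(x,y)-4\qquad\text{if }d(y,z)\le2t^{1/d_w}.
\end{equation}

\subsection{Pointwise gradient bounds and Lipschitz estimates}
\label{sec:pointwise}

\begin{lemma}\label{lem:cell}
Let $u\in\dom\Delta$ and let $Q$ be a cell of radius $r$. For every
$y\in(Q\cap\Sk)\setminus V$,
\[
|\partial u(y)|\le\frac{\osc_Q u}{r}+\int_Q|\Delta u|\,d\mu .
\]
\end{lemma}

\begin{proof}
Let $o$ be the center of $Q$. For an edge $\edge\subset Q$, put
\[
\chi_\edge(z)=\frac{\nu(\edge\cap\gamma(o,z))}{\nu(\edge)},\qquad z\in X.
\]
This continuous function rises linearly from $0$ to $1$ along $\edge$ and is
constant on each component of $X\setminus\edge$. So
$\partial\chi_\edge=\pm1_\edge/\nu(\edge)$, with the plus sign when $o$ and $0$
lie on the same side of $\edge$. At a corner $q$ of $Q$, it equals $1$ if $\edge$
lies in the arm $\gamma(o,q)$, and $0$ otherwise. Hence the function
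\[
\phi_\edge=
\begin{cases}
\chi_\edge-\chi_\arm&\text{if $\edge$ lies in an arm $\arm$ of $Q$},\\
\chi_\edge&\text{otherwise}
\end{cases}
\]
vanishes at the four corners, and therefore everywhere outside $Q$. Thus
$\phi_\edge\in W^{1,2}(X)$, and \eqref{eq:ibp} gives
\begin{equation}\label{eq:identity}
\Bigl|\int_Q\phi_\edge\,\Delta u\,d\mu\Bigr|=
\begin{cases}
|s_\edge(u)-s_\arm(u)|&\text{if $\edge$ lies in an arm $\arm$ of $Q$},\\
|s_\edge(u)|&\text{otherwise}.
\end{cases}
\end{equation}
As $|\phi_\edge|\le1$ and $|s_\arm(u)|\le r^{-1}\osc_Qu$, the stated bound holds
for $|s_\edge(u)|$. Take $\edge=\edge_n(y)$ and let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $t>0$, $x\in X$ and $y\in\Sk\setminus V$. Write $u=p_t(x,\cdot)$ and
$R=t^{1/d_w}$, so that $t=R^{d_h+1}$. We have $u=P_{t/2}\,p_{t/2}(x,\cdot)$, and
$\lambda e^{-\lambda t/2}\le1/t$ for $\lambda\ge0$. By the spectral theorem,
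$u\in\dom\Delta$ and
\begin{equation}\label{eq:spectral}
\|\Delta u\|_2\le\frac{\|p_{t/2}(x,\cdot)\|_2}{t}
=\frac{p_t(x,x)^{1/2}}{t}\le\frac{C}{tR^{d_h/2}}.
\end{equation}
By \eqref{eq:HK} and \eqref{eq:shift},
\begin{equation}\label{eq:sup}
0\le u\le CR^{-d_h}e^{-c_4\Phi_t(x,y)/2}\qquad\text{on }B(y,2R).
\end{equation}
Let $\varepsilon=e^{-c_4\Phi_t(x,y)/4}\le1$, and choose a cell $Q\ni y$ of radius
$r\in(\varepsilon R/3,\varepsilon R]$. It is contained in $B(y,2R)$. Lemma
\ref{lem:cell} and the Cauchy--Schwarz inequality yield
\[
|\partial u(y)|\le\frac{CR^{-d_h}\varepsilon^2}{r}+r^{d_h/2}\|\Delta u\|_2
\le\frac Ct\bigl(\varepsilon+\varepsilon^{d_h/2}\bigr).
\]
Since $d_h>1$, this proves
\begin{equation}\label{eq:exp}
|\partial_yp_t(x,y)|\le\frac Ct\,e^{-c_4\Phi_t(x,y)/8}.
\end{equation}
Finally $\Phi_{ct}=c^{-1/(d_w-1)}\Phi_t$, so $c_2\Phi_{ct}\le c_4\Phi_t/8$ for a
large constant $c\ge1$. The lower bound in \eqref{eq:HK} at time $ct$ turns
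\eqref{eq:exp} into \eqref{eq:main}.
\end{proof}

\begin{remark}
For $u\in\dom\Delta$, the limit \eqref{eq:version} exists at every
$y\in\Sk\setminus V$. Indeed, $\edge_n(y)$ is an arm of a cell of measure
$5^{-n}$, so \eqref{eq:identity} gives
$|s_{\edge_m(y)}(u)-s_{\edge_n(y)}(u)|\le5^{-n/2}\|\Delta u\|_2$ for $m\ge n$.
The exceptional set in Theorem \ref{thm:main} is thus the countable set $V$,
whatever $t$ and $x$ are. As a limit of slopes, $\partial_yp_t(x,y)$ is jointly
measurable in $(t,x,y)$.
\end{remark}

The Lipschitz estimate \cite[Theorem 3.3]{BC}, from which Theorem \ref{thm:main}
was originally deduced, now comes as a consequence.

\begin{corollary}
For all $t>0$ and $x,y,z\in X$,
\[
|p_t(x,y)-p_t(x,z)|\le C\,\frac{d(y,z)}{t^{1/d_w}}
\bigl(p_{ct}(x,y)+p_{ct}(x,z)\bigr).
\]
If $f\in L^p(X,\mu)$ with $1\le p\le\infty$, then for $\nu$ a.e.\ $y$,
\begin{equation}\label{eq:dPt}
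\partial P_tf(y)=\int_X\partial_yp_t(x,y)f(x)\,d\mu(x),
\end{equation}
and hence $|\partial P_tf(y)|\le Ct^{-1/d_w}P_{ct}|f|(y)$.
\end{corollary}

\begin{proof}
We have
\[
|p_t(x,y)-p_t(x,z)|\le C\,\frac{d(y,z)}{t}
\bigl(e^{-c_4\Phi_t(x,y)/16}+e^{-c_4\Phi_t(x,z)/16}\bigr).
\]
For $d(y,z)\le t^{1/d_w}$ this follows by integrating \eqref{eq:exp} along
$\gamma(y,z)$ and using \eqref{eq:shift}. For $d(y,z)>t^{1/d_w}$ it follows from
the upper bound in \eqref{eq:HK}. The lower bound in \eqref{eq:HK} then gives the
first claim. Since $P_{ct}|f|$ is bounded, $P_tf$ is continuous, and
\eqref{eq:main} allows us to apply Fubini's theorem on each edge $\edge$. It
shows that the right side of \eqref{eq:dPt} has mean value $s_\edge(P_tf)$ on
$\edge$.
\end{proof}

\subsection{\texorpdfstring{$L^p$}{Lp} gradient bounds}\label{sec:Lp}

Balls have infinite length, so integrating \eqref{eq:exp} against $\nu$ gives
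nothing. We sum the identity \eqref{eq:identity} over edges instead.

\begin{lemma}\label{lem:L1}
Let $u\in\dom\Delta$ and let $Q$ be a cell of radius $r$. Then
\[
\int_{Q\cap\Sk}|\partial u|\,d\nu\le4\osc_Qu+2r\int_Q|\Delta u|\,d\mu .
\]
\end{lemma}

\begin{proof}
We keep the notation of Lemma \ref{lem:cell}. Let $\edge$ run over the edges of
length $3^{-n}\le r$ contained in $Q$, and $\arm$ over the four arms. For
$z\in Q$,
\[
\sum_\edge\nu(\edge)|\phi_\edge(z)|
\le\sum_\edge\nu(\edge\cap\gamma(o,z))+\sum_\arm\nu(\arm\cap\gamma(o,z))
\le2d(o,z)\le2r .
\]
Therefore \eqref{eq:identity} gives
\[
\sum_\edge\nu(\edge)|s_\edge(u)|
\le\sum_\arm r|s_\arm(u)|+2r\int_Q|\Delta u|\,d\mu .
\]
Each term $r|s_\arm(u)|$ is at most $\osc_Qu$. Let $n\to\infty$, and use
\eqref{eq:version} and Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Lp}]
Let again $u=p_t(x,\cdot)$ and $R=t^{1/d_w}$. Since $|\partial u|\le C/t$ by
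\eqref{eq:exp}, we may assume $p=1$. Cover $X$ by the cells of radius
$\rho\in(R/3,R]$. For such a cell $Q$, with center $o$, put
$\varepsilon_Q=e^{-c_4\Phi_t(x,o)/6}$. As in \eqref{eq:sup}, we have
$0\le u\le CR^{-d_h}\varepsilon_Q^3$ on $Q$.

Split $Q$ into cells of radius $r\in(\varepsilon_Q\rho/3,\varepsilon_Q\rho]$.
Their number is $(\rho/r)^{d_h}\le9\varepsilon_Q^{-2}$. Applying Lemma
\ref{lem:L1} to each of them, and then \eqref{eq:spectral}, we get
\[
\int_{Q\cap\Sk}|\partial u|\,d\nu
\le CR^{-d_h}\varepsilon_Q+2\varepsilon_QR\,\mu(Q)^{1/2}\|\Delta u\|_2
\le CR^{-d_h}\varepsilon_Q .
\]
For each integer $k\ge1$, a comparison of volumes shows that at most $Ck^{d_h}$
of the cells $Q$ have their center in $B(x,kR)$. Hence
$\sum_Q\varepsilon_Q\le C\sum_{k\ge1}k^{d_h}e^{-c_4(k-1)/6}\le C$, and
$\int_\Sk|\partial u|\,d\nu\le CR^{-d_h}=Ct^{-1+1/d_w}$.
\end{proof}

\section{The Hodge semigroup and its kernel}\label{sec:hodge}

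\subsection{The Hodge semigroup}

Because $\mathcal E$ is a Dirichlet form, $\partial$ is a closed and densely
defined operator from $L^2(X,\mu)$ to $L^2(\Sk,\nu)$, with domain $W^{1,2}(X)$,
and $\Delta=-\partial^*\partial$. Following \cite{BC}, set
$\vec P_t=e^{-t\partial\partial^*}$.

\begin{lemma}\label{lem:hodge}
For $s>0$, the operator $T_s=\partial P_{s/2}$ has norm at most $s^{-1/2}$, and
$\frac{d}{ds}\vec P_s=-T_sT_s^*$. Moreover $\vec P_s\to0$ strongly as
$s\to\infty$.
\end{lemma}

\begin{proof}
Consider the polar decomposition $\partial=U(-\Delta)^{1/2}$, where $U$ is a
partial isometry from $(\ker\partial)^\perp$ onto the closure of the range of
$\partial$, see \cite[Section VI.2.7]{Kato}. We have $\ker\partial=\{0\}$, since
non-zero constants are not in $L^2(X,\mu)$. Given an edge $\edge$, take
$Q=3^mK\supset\edge$ in the proof of Lemma \ref{lem:cell}. Then
$\partial\phi_\edge$ is within $3^{-m/2}$ of $1_\edge/\nu(\edge)$ in
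$L^2(\Sk,\nu)$. Letting $m\to\infty$, we see that $\partial$ has dense range.

Thus $U$ is unitary, $\vec P_s=UP_sU^*$ and $T_s=U(-\Delta)^{1/2}P_{s/2}$. As
$\ker\Delta=\{0\}$, all three claims follow from the spectral theorem.
\end{proof}

\subsection{Upper bound for the kernel}

\begin{proof}[Proof of Theorem \ref{thm:hodge}]
For $x,y\in\Sk$ and $z\in X$, put
\[
g_{s,y}(z)=\partial_yp_{s/2}(z,y),\qquad
k_s(x,y)=\int_Xg_{s,x}\,g_{s,y}\,d\mu .
\]
Theorem \ref{thm:main}, the semigroup property and \eqref{eq:HK} give, for some
$\kappa>0$,
\begin{equation}\label{eq:ks}
|k_s(x,y)|\le Cs^{-2/d_w}p_{cs}(x,y)\le Cs^{-1-1/d_w}e^{-2\kappa\Phi_s(x,y)}.
\end{equation}
By \eqref{eq:dPt}, $T_sf(x)=\int_X g_{s,x}f\,d\mu$. Hence
$k_s(x,\cdot)=T_sg_{s,x}$, and for $\eta\in L^2(\Sk,\nu)$ and $\nu$ a.e.\ $x$,
\[
T_sT_s^*\eta(x)=\int_Xg_{s,x}\,T_s^*\eta\,d\mu=\int_\Sk k_s(x,y)\eta(y)\,d\nu(y).
\]
Moreover
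$\|k_s(x,\cdot)\|_{L^2(\nu)}\le s^{-1/2}k_s(x,x)^{1/2}\le Cs^{-1-1/(2d_w)}$,
which is integrable at infinity. We may therefore integrate over
$s\in(t,\infty)$. By Lemma \ref{lem:hodge} and Fubini's theorem, $\vec P_t$ has
the kernel
\[
\vec p_t(x,y)=\int_t^\infty k_s(x,y)\,ds .
\]
By \eqref{eq:ks}, $|\vec p_t|\le Ct^{-1/d_w}$. This settles the case
$d(x,y)\le t^{1/d_w}$.

For $x\ne y$, the substitution $s=d(x,y)^{d_w}\sigma$ shows that
\begin{equation}\label{eq:scaling}
\int_0^\infty s^{-1-1/d_w}e^{-\kappa\Phi_s(x,y)}\,ds=\frac{C}{d(x,y)} .
\end{equation}
So $|\vec p_t(x,y)|\le C/d(x,y)$, and the integral
$\vec p_0(x,y)=\int_0^\infty k_s(x,y)\,ds$ converges absolutely. If $A$ and $B$
are Borel subsets of two disjoint edges, dominated convergence gives
\[
\int_A\int_B\vec p_0\,d\nu\,d\nu=\lim_{t\to0}\int_A\vec P_t1_B\,d\nu
=\nu(A\cap B)=0 .
\]
The countably many products of two disjoint edges cover $\Sk\times\Sk$ outside
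the diagonal, which is a null set. Hence $\vec p_0=0$ almost everywhere. At a
point where $\vec p_0(x,y)=0$, we use \eqref{eq:ks}, \eqref{eq:scaling} and the
inequality $\Phi_s\ge\Phi_t$ for $s\le t$ to get
\[
|\vec p_t(x,y)|=\Bigl|\int_0^tk_s(x,y)\,ds\Bigr|
\le\frac{C}{d(x,y)}\,e^{-\kappa\Phi_t(x,y)} .
\]
This settles the case $d(x,y)>t^{1/d_w}$.
\end{proof}

\section{Gradient bounds on the compact Vicsek set}\label{sec:compact}

Replacing $X$ by $K$ in the definitions gives a space $W^{1,2}(K)$, a generator
$\Delta_K$ and a heat kernel $p^K_t$. This kernel satisfies \eqref{eq:HK} for
$0<t<1$, see \cite[Theorem 8.18]{Barlow}. The spectrum of $-\Delta_K$ is
discrete, and we call $\lambda_1$ its smallest positive eigenvalue. The following
is \cite[Theorem 5.3]{BC}.

\begin{theorem}
There are constants $c,C>0$ such that, for all $t>0$, $x\in K$ and
$y\in(K\cap\Sk)\setminus V$,
\[
|\partial_yp^K_t(x,y)|\le
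\frac{Ce^{-\lambda_1t}}{\min(1,t)^{1/d_w}}\,p^K_{ct}(x,y).
\]
\end{theorem}

\begin{proof}
Choose $c\ge1$ as in the proof of Theorem \ref{thm:main}, and let $t_0=1/(2c)$.
For $t\le t_0$ that proof applies unchanged, with cells contained in $K$.

Let $t>t_0$ and $u=p^K_t(x,\cdot)$. With $Q=K$, the function $\chi_\edge$ itself
belongs to $W^{1,2}(K)$. Testing against it gives, for every edge
$\edge\subset K$,
\[
|s_\edge(u)|\le\|\Delta_Ku\|_2
\le p^K_{t_0}(x,x)^{1/2}\sup_{\lambda\ge\lambda_1}\lambda e^{-\lambda(t-t_0/2)}
\le Ce^{-\lambda_1t}.
\]
Hence $|\partial u(y)|\le Ce^{-\lambda_1t}$. Since the semigroup preserves
constants and $ct>1/2$, we also have
$p^K_{ct}(x,y)\ge\min_{K\times K}p^K_{1/2}>0$, which completes the proof.
\end{proof}

\end{document}
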